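\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{remarks}[defi]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ret}{Re}
\allowdisplaybreaks

\begin{document}

\title[The $\mu(I)$-Model for Granular Flow]{Well-Posedness and Ill-Posedness of the $\mu(I)$-Model for Dense Granular Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines when the nonlinear equations of the incompressible $\mu(I)$-rheology are well-posed. The granular stress is shown to define a strongly elliptic operator once the equations are multiplied by a matrix which turns the pressure forces into a gradient. For flows between no-slip walls in two and three dimensions we obtain an explicit quantity $\Theta$ with the following properties. The model is locally strongly well-posed if $\Theta<1$, and globally so near Couette flows of small Reynolds number. If $\Theta>1$ somewhere, there are arbitrarily close data without a solution. In the plane this proves that the criterion of Barker, Schaeffer, Bohorquez and Gray governs the nonlinear problem.
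\end{abstract}

\maketitle

\section{Introduction}

Sand, grain and powders flow like liquids, but their resistance to shear is frictional and grows with the pressure. Experiments and particle simulations show that in dense flows the ratio $\mu$ of shear stress to pressure is essentially a function of one dimensionless number, the inertial number $I$, see \cite{GDR04}. The resulting constitutive law of Jop, Forterre and Pouliquen \cite{JFP06}, called the $\mu(I)$-rheology, is the standard continuum model for such flows and underlies many simulations, see e.g.\ \cite{LSP11,BG17}.

Whether its equations are well-posed has been a central question from the start. Schaeffer \cite{Sch87} found that for constant $\mu$ the planar equations, linearized and with frozen coefficients, amplify short waves at an unbounded rate. Barker, Schaeffer, Bohorquez and Gray \cite{BSBG15} showed that for the $\mu(I)$-law this defect disappears for intermediate values of $I$ and persists for small and large ones. Their inequality has guided the design of modified laws \cite{BG17}, which are in current use \cite{BPV26}, and has prompted compressible extensions \cite{BSSG17}. In these works, however, well-posedness is a statement about plane waves. Walls and nonlinear terms play no role in it, and Goddard and Lee \cite{GL17} pointed out that advection by the base flow can eventually damp the growing modes. To our knowledge, neither the solvability of the nonlinear problem under the criterion of \cite{BSBG15} nor its insolvability otherwise has been proved.

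The closest rigorous result is due to Renardy \cite{Ren86}. He proved local existence for viscosities which depend on the pressure but not on the shear rate, provided the equation for the pressure is elliptic. Weak solutions for viscosities depending on both were constructed in \cite{MNR02,BMR09}, under growth and smallness conditions on the pressure dependence which exclude frictional laws. Yield stresses determined by a given pressure are treated in \cite{CM17}. The $L_q$-theory of generalized Stokes systems \cite{Sol01,BP07} concerns systems in which the pressure enters as a gradient.

In this article we settle both questions for flowing states between no-slip walls, apart from the borderline case. In three dimensions the existence theorem needs one further inequality, which holds whenever $\mu\le 4/5$.

Our starting point is the treatment of Hibler's sea ice model by Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH22}. Their idea is to read a plastic stress as a second order operator whose coefficients are a rank-one perturbation of a positive form. The Cauchy--Schwarz inequality then gives strong ellipticity, and a testing argument gives the Lopatinskii--Shapiro condition. The granular stress has the same rank-one structure, but it also depends on the unknown pressure. Hence the linearized pressure force is $M\nabla\varpi$ with a matrix $M\neq \mathrm{Id}$, and testing with the velocity does not remove it. We test with $M^{-1}$ times the velocity instead. The key observation is that the resulting nonsymmetric form is positive up to the exact threshold at which plane waves begin to grow.

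Our first theorem gives local existence, uniqueness and Lipschitz dependence on the data, without smallness assumptions. The second gives global solutions near plane Couette flow. The third shows that beyond the threshold existence fails in Sobolev spaces of every order $k\ge2$.

The plan is as follows. Section 2 describes the model and states the results. Section 3 computes the linearized stress. Ellipticity and resolvent estimates are the subject of Section 4, and Section 5 collects the properties of the pressure and of the resulting Stokes operator. The three theorems are proved in Sections 6, 7 and 8.

\section{The $\mu(I)$-Model and Main Results}

Let $n\in\{2,3\}$, and let $\Omega$ be a bounded domain in $\R^n$ with smooth boundary or a periodic channel $\mathbb T^{n-1}\times(0,L)$. We normalize the density to one. The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:sys}
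\left\{\begin{array}{rll}
\partial_tu+u\cdot\nabla u+\nabla p&=\dv S(p,Du)+f, & x\in\Omega,\ t>0,\\[1mm]
\dv u&=0, & x\in\Omega,\ t>0,\\[1mm]
u&=u_b, & x\in\partial\Omega,\ t>0,\\[1mm]
|\Omega|^{-1}\int_\Omega p\,dx&=\bar p, & t>0.
\end{array}\right.
\end{equation}
Here $Du=\frac12(\nabla u+\nabla u^T)$. The force $f$ and the tangential wall velocity $u_b$ are smooth and independent of time. The mean pressure $\bar p>0$ has to be prescribed, since adding a constant to $p$ changes the stress. For $p>0$ and traceless symmetric $D\ne0$ the stress is
\begin{equation}\label{eq:S}
S(p,D)=\mu(I)\,p\,\frac{D}{\|D\|},\qquad I=\frac{c_0\|D\|}{\sqrt p},\qquad \|D\|^2=\tfrac12D:D,
\end{equation}
with a material constant $c_0>0$. We assume that $\mu$ is smooth and positive on $(0,\infty)$ and that
$$
0\le\nu:=\frac{I\mu'(I)}{\mu(I)}\le1 .
$$
This includes Coulomb friction, where $\mu$ is constant, and the law of \cite{JFP06},
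\begin{equation}\label{eq:jop}
\mu(I)=\mu_1+\frac{(\mu_2-\mu_1)I}{I_0+I},\qquad \mu_1\approx0.38,\quad\mu_2\approx0.64,\quad I_0\approx0.28 .
\end{equation}
With a pair $(p,D)$ we associate
$$
A=\frac D{\|D\|},\qquad q=\mu\Bigl(1-\frac\nu2\Bigr),\qquad M=\mathrm{Id}-qA .
$$
Let $m_-$ and $m_+$ be the smallest and the largest eigenvalue of $M$. If $m_->0$, we set
\begin{equation}\label{eq:theta}
\Theta=\frac{1-\nu}{q^2}\bigl(\sqrt{m_+}-\sqrt{m_-}\bigr)^2 .
\end{equation}
For planar straining, and so always if $n=2$, we have $m_\pm=1\pm q$ and
$$
\Theta=\frac{2(1-\nu)}{1+\sqrt{1-q^2}} .
$$
If moreover $\nu\le\frac12$, the condition $\Theta<1$ is the inequality $4\nu^2-4\nu+\mu^2(1-\nu/2)^2<0$ of \cite{BSBG15}.

Throughout, we fix
$$
n<r<4,\qquad \alpha=1-\frac nr\in\Bigl(0,\frac12\Bigr).
$$
The norms of $L_s(\Omega)$ and of the Sobolev space $H^k_s(\Omega)$ are written $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$. For $s\in\{2,r\}$ the ground space and the regularity space are
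\begin{align*}
X_0^s&=\Bigl\{v\in L_s(\Omega)^n:\int_\Omega v\cdot\nabla\psi\,dx=0\text{ for all }\psi\in H^1_{s'}(\Omega)\Bigr\},\\
X_1^s&=\{v\in H^2_s(\Omega)^n\cap X_0^s: v=0\text{ on }\partial\Omega\}.
\end{align*}
A \emph{strong solution} on $[0,T]$ is a solution $(u,p)\in C([0,T];H^2_r\times H^1_r)$ of \eqref{eq:sys} with $u\in C^1([0,T];L_r)$ and with $p>0$, $Du\neq0$ on $[0,T]\times\overline\Omega$. Since $\partial_tu\in X_0^r$, such a solution satisfies at every time the pressure equation
\begin{equation}\label{eq:press}
G(u,p):=\dv S(p,Du)-\nabla p-u\cdot\nabla u+f\in X_0^r .
\end{equation}

\begin{defi}{\rm
A \emph{state} is a pair $(u,p)\in H^2_r\times H^1_r$ which satisfies \eqref{eq:press} and the last three lines of \eqref{eq:sys}, and for which $p>0$, $Du\ne0$ and $m_->0$ on $\overline\Omega$. A state is \emph{parabolic} if on $\overline\Omega$
\begin{equation}\label{eq:par}
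\Theta<1\qquad\text{and, in case $n=3$,}\qquad m_+<33\,m_- .
\end{equation}}
\end{defi}

We show in Lemma \ref{lem:graph} that the states near a given state $(u_0,p_0)$ are exactly the pairs $(u,\cP(u))$, where $\cP$ is a smooth map on a neighborhood of $u_0$ in $u_0+X_1^r$. So the velocity may be perturbed freely, and the pressure follows.

\begin{theorem}[Local well-posedness]\label{thm:local}
Let $(u_0,p_0)$ be a parabolic state.

a) There are $T,\rho,C>0$ with the following property. For each $u_1\in u_0+X_1^r$ with $\|u_1-u_0\|_{2,r}\le\rho$, system \eqref{eq:sys} has a unique strong solution on $[0,T]$ with initial value $(u_1,\cP(u_1))$. Any two of these solutions satisfy
$$
\sup_{t\le T}\bigl(\|u(t)-\tilde u(t)\|_{2,r}+\|p(t)-\tilde p(t)\|_{1,r}\bigr)\le C\|u(0)-\tilde u(0)\|_{2,r}.
$$

b) The solution starting from $(u_0,p_0)$ extends to a maximal interval $[0,t_+)$ on which it is parabolic. If $t_+<\infty$, there is no sequence $t_m\to t_+$ along which it converges in $H^2_r\times H^1_r$ to a parabolic state.
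\end{theorem}

In the channel with $f=0$, the Couette flow $u_*=\Gamma x_ne_1$, $p_*=\bar p$ with $\Gamma>0$ is a stationary solution for the wall velocity $u_b=u_*|_{\partial\Omega}$. Its parameters $\mu$, $q$ and $\Theta$ are constant.

\begin{theorem}[Global solutions]\label{thm:global}
Assume that the Couette flow is a parabolic state and that
\begin{equation}\label{eq:Re}
\frac{\Gamma^2L^2}{\mu\bar p}<\pi^2(1-\Theta)\sqrt{1-q^2}.
\end{equation}
Then there are $\rho,\omega,C>0$ such that for all $u_0\in u_*+X_1^r$ with $\|u_0-u_*\|_{2,r}\le\rho$ the solution starting from $(u_0,\cP(u_0))$ exists on $[0,\infty)$ and
$$
\|u(t)-u_*\|_{2,r}+\|p(t)-\bar p\|_{1,r}\le Ce^{-\omega t}\|u_0-u_*\|_{2,r}.
$$
\end{theorem}

\begin{theorem}[Ill-posedness]\label{thm:ill}
Let $k\ge2$ be an integer and let $(u_0,p_0)\in H^k_r\times H^{k-1}_r$ be a state with $\Theta>1$ at some $x_0\in\Omega$. Then there is a solenoidal $w\in H^k_r$ with compact support in $\Omega$ such that the following holds for all sufficiently small $\eps\ne0$.

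The state $(u_0+\eps w,\cP(u_0+\eps w))$ belongs to $H^k_r\times H^{k-1}_r$. For no $T>0$ and no ball $B$ centered at $x_0$ do the first two equations of \eqref{eq:sys} have a solution in $C([0,T];H^k_r(B)\times H^{k-1}_r(B))$ with this initial value.
\end{theorem}

\begin{remarks}{\rm
a) The eigenvalues of $A$ have modulus at most $2/\sqrt3$. Hence $\mu\le4/5$ implies $0<m_+<26\,m_-$. For such laws, and in particular for \eqref{eq:jop}, the sign of $\Theta-1$ alone decides between Theorems \ref{thm:local} and \ref{thm:ill}.

b) Both cases occur. For \eqref{eq:jop} and Couette flow, $\Theta\approx0.93$ at $I=0.1$, while $\Theta>1$ for small and for large $I$. For Coulomb friction in the plane every state has $\Theta>1$, so Theorem \ref{thm:ill} is also a nonlinear version of Schaeffer's result.

c) No boundary condition enters the conclusion of Theorem \ref{thm:ill}. The failure of existence is therefore not caused by compatibility conditions.

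d) We do not treat the case $\max\Theta=1$, free surfaces, or regions where $Du=0$.}
\end{remarks}

\section{The granular stress viewed as a second order operator}

Put $\eta=\mu p/\|D\|$ and $\kappa=1-\nu\in[0,1]$. The derivative of $\|D\|$ in a direction $E$ is $\frac12A:E$, and $\partial_pI=-I/(2p)$. Therefore
\begin{equation}\label{eq:dS}
\partial_DS\,E=\eta\Bigl(E-\frac\kappa2(A:E)A\Bigr),\qquad\partial_pS=qA .
\end{equation}
The space $H^1_r$ is a Banach algebra embedded in $C^\alpha(\overline\Omega)$. So $G$ is a smooth map into $L_r$ near any state, and its derivative there is
$$
G'(u,p)(v,\varpi)=-\cL v-\dv(M\varpi),\qquad \cL v:=-\dv(\partial_DS\,Dv)+u\cdot\nabla v+v\cdot\nabla u .
$$
The principal part of $\cL$ has the form $\cA v=-a^{kl}\partial_k\partial_lv$, where we sum over $k,l$ and the real matrices $a^{kl}$ have entries in $H^1_r$. The difference $\cL-\cA$ is of first order with coefficients in $L_r$. By \eqref{eq:dS}, the symbol $a(\xi)=a^{kl}\xi_k\xi_l$ satisfies
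\begin{equation}\label{eq:symbol}
a(\xi)v=\frac\eta2\bigl(|\xi|^2v-\kappa(A\xi\cdot v)A\xi\bigr)\qquad\text{if }\xi\cdot v=0 .
\end{equation}

The following plane wave computation explains the definition of $\Theta$. For $n=2$ it is that of \cite{BSBG15}. Given $\xi\ne0$, let $\theta=\xi/|\xi|$ and
$$
c(\xi)=A\theta-(\theta\cdot A\theta)\theta,\qquad
\phi(\xi)=c-\frac{c\cdot M\theta}{\theta\cdot M\theta}\,\theta,\qquad
\Lambda(\xi)=\frac\eta2|\xi|^2\Bigl(\frac{\kappa|c|^2}{\theta\cdot M\theta}-1\Bigr).
$$

\begin{lemma}\label{lem:wave}
Let $m_->0$. Then $\phi\cdot M\xi=0$, and every $v$ with $\xi\cdot v=0$ satisfies
$$
\phi\cdot v=c\cdot v,\qquad \phi\cdot a(\xi)v=-\Lambda(\xi)\,c\cdot v .
$$
Moreover, $\max_{|\xi|=1}\Lambda(\xi)=\frac\eta2(\Theta-1)$.
\end{lemma}

\begin{proof}
The first two identities are clear. Let $|\xi|=1$ and $m=\xi\cdot M\xi=1-q\,\xi\cdot A\xi$. We have $A\xi\cdot v=c\cdot v$, $c\cdot A\xi=|c|^2$ and $c\cdot M\xi=-q|c|^2$. Hence $\phi\cdot A\xi=|c|^2/m$, and \eqref{eq:symbol} gives the third identity.

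Since $(m_+-M)(M-m_-)\ge0$, we obtain
$$
q^2|c|^2=|M\xi|^2-m^2\le(m_+-m)(m-m_-).
$$
Equality holds if $\xi$ lies in a plane spanned by eigenvectors for $m_+$ and $m_-$. The maximum of $(m_+-m)(m-m_-)/m$ over $[m_-,m_+]$ is $(\sqrt{m_+}-\sqrt{m_-})^2$.
\end{proof}

\section{The granular operator: Ellipticity and Resolvent Estimates}

We write $W=M^{-1}$. Multiplication by $W$ turns $M\nabla\varpi$ into a gradient, but it destroys the symmetry of $a(\xi)$. We first show that nevertheless no part of the range $\Theta<1$ is lost.

\begin{proposition}\label{prop:ell}
Let $m_->0$ and, if $n=3$, let $m_+<33\,m_-$. Then for all $\xi,v\in\R^n$ with $\xi\cdot v=0$
\begin{equation}\label{eq:coer}
Wa(\xi)v\cdot v\ge\frac\eta2(1-\Theta)|\xi|^2\,Wv\cdot v .
\end{equation}
\end{proposition}

\begin{proof}
Let $|\xi|=1$, $X=M\xi\cdot v$ and $Y=W\xi\cdot v$. From $qA=\mathrm{Id}-M$ and $\xi\cdot v=0$ we get $A\xi\cdot v=-X/q$ and $WA\xi\cdot v=Y/q$. So by \eqref{eq:symbol}
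$$
Wa(\xi)v\cdot v=\frac\eta2\Bigl(Wv\cdot v+\frac\kappa{q^2}XY\Bigr).
$$
It thus suffices to prove
\begin{equation}\label{eq:XY}
-XY\le\delta^2\,Wv\cdot v,\qquad\text{where }\delta=\sqrt{m_+}-\sqrt{m_-}.
\end{equation}
Both sides are unchanged if $M$ is multiplied by a positive number. We may therefore assume $m_+m_-=1$.

Choose an orthonormal eigenbasis of $M$ with eigenvalues $x_i^2$, $x_i>0$, and write $v_i=x_iy_i$. Then $Wv\cdot v=|y|^2$ and
$$
X=\sum_ix_i^3\xi_iy_i,\qquad Y=\sum_ix_i^{-1}\xi_iy_i,\qquad0=\sum_ix_i\xi_iy_i .
$$
With $\gamma(x)=x^3-x^{-1}-\delta^2x$, the Cauchy--Schwarz inequality yields
$$
-4XY\le(X-Y)^2=\Bigl(\sum_i\gamma(x_i)\xi_iy_i\Bigr)^2\le\max_i\gamma(x_i)^2\,|y|^2 .
$$
It remains to show $|\gamma(x_i)|\le2\delta$. We factorize
\begin{align*}
x(\gamma(x)-2\delta)&=(x^2-\delta x-1)(x^2+\delta x+1),\\
x(\gamma(x)+2\delta)&=(x^2+\delta x-1)(x^2-\delta x+1).
\end{align*}
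The positive roots of $x^2-\delta x-1$ and $x^2+\delta x-1$ are $\sqrt{m_+}$ and $\sqrt{m_-}$, respectively. Hence $\gamma(\sqrt{m_\pm})=\pm2\delta$, which settles the case $n=2$. If $\delta\le2$, then $x^2-\delta x+1\ge0$, and so $|\gamma|\le2\delta$ on all of $[\sqrt{m_-},\sqrt{m_+}]$. Finally, $\delta\le2$ means $m_+/m_-\le(1+\sqrt2)^4$, and this number exceeds $33$.
\end{proof}

Consider now a parabolic state. By \eqref{eq:coer} and compactness, $Wa(\xi)v\cdot v+K_0(\xi\cdot v)^2$ is positive for all $x\in\overline\Omega$ and all unit vectors $\xi,v$, if $K_0$ is large. Replacing $\cA$ by $\cA-K_0M\nabla\dv$ does not change its action on solenoidal fields. We may thus assume that the matrices $b^{kl}=Wa^{kl}$ satisfy
\begin{equation}\label{eq:LH}
b^{kl}(x)\xi_k\xi_l\,v\cdot v\ge c_1|\xi|^2|v|^2,\qquad x\in\overline\Omega,\ \xi,v\in\R^n,
\end{equation}
with some $c_1>0$. In the rest of this section we use only \eqref{eq:LH}, that $M$ is symmetric and positive definite, and that $M$ and $a^{kl}$ are real with entries in $H^1_r$. For $s\in\{2,r\}$ we study the complex problem
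\begin{equation}\label{eq:res}
\lambda v+\cA v+M\nabla\varpi=g,\qquad v\in X_1^s,\quad\varpi\in H^1_s,\quad\int_\Omega\varpi\,dx=0 .
\end{equation}

\begin{proposition}\label{prop:ls}
The system $-b^{kl}\partial_k\partial_lv+\nabla\varpi=Wg$, $\dv v=0$ is elliptic in the sense of Douglis and Nirenberg, and the Dirichlet condition for $v$ satisfies the Lopatinskii--Shapiro condition. Consequently, all solutions of \eqref{eq:res} satisfy
\begin{equation}\label{eq:adn}
\|v\|_{2,s}+\|\varpi\|_{1,s}\le C\bigl(\|g\|_s+(1+|\lambda|)\|v\|_s+\|\varpi\|_s\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Freeze the coefficients and put $b(\xi)=b^{kl}\xi_k\xi_l$. Let $\xi\ne0$, $b(\xi)v+i\xi\varpi=0$ and $\xi\cdot v=0$. Multiplying by $\bar v$ and using \eqref{eq:LH} gives $v=0$, and then $\varpi=0$. So the system is elliptic, and properly so because its coefficients are real.

At the boundary we use the testing argument of \cite{BDHH22}. Let $e$ be the inner normal, let $\xi\ne0$ be tangential and put $\partial=\xi-ie\,\partial_y$. Consider an exponentially decaying solution of
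$$
b(\partial)v+i\partial\varpi=0,\qquad\partial\cdot v=0\quad\text{for }y>0,\qquad v(0)=0 .
$$
Multiply by $\bar v$ and integrate by parts. The pressure term vanishes. Extending $v$ by zero, we obtain from Plancherel's theorem
$$
\Ret\int_\R b(\xi+\tau e)\hat v(\tau)\cdot\overline{\hat v(\tau)}\,d\tau=0 .
$$
Thus $v=0$ by \eqref{eq:LH}, and then $\varpi=0$. As the coefficients are continuous, \eqref{eq:adn} is the $L_s$-estimate of Agmon, Douglis and Nirenberg \cite[Section 10]{ADN64}.
\end{proof}

It remains to estimate $|\lambda|\|v\|_s$. We do this by local energy estimates. Related passages from $L_2$ to $L_s$ occur in \cite{She12,Tol20}, and the pressure is controlled through boundary values of $\nabla v$ also in \cite{AGH15}.

We need some standard facts. For $1<\sigma\le r$, the H\"older, Gagliardo--Nirenberg and trace inequalities give
\begin{equation}\label{eq:mult}
\|\beta w\|_\sigma\le C\|\beta\|_r\|w\|_\sigma^\alpha\|w\|_{1,\sigma}^{1-\alpha},\qquad
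\|w\|_{L_\sigma(\partial\Omega)}\le C\|w\|_\sigma^{1-1/\sigma}\|w\|_{1,\sigma}^{1/\sigma}.
\end{equation}
In particular, multiplication by $\beta\in L_r$ is compact from $H^1_\sigma$ to $L_\sigma$. Next, let $\ell$ be a bounded functional on $H^1_{\sigma'}$ which vanishes on constants. Then the conormal problem
\begin{equation}\label{eq:con}
\int_\Omega M\nabla\varphi\cdot\nabla\psi\,dx=\ell(\psi),\qquad\psi\in H^1_{\sigma'},
\end{equation}
has a unique solution $\varphi\in H^1_\sigma$ of mean zero, and $\|\varphi\|_{1,\sigma}\le C\|\ell\|$. If $\ell\in L_\sigma$, then $\|\varphi\|_{2,\sigma}\le C\|\ell\|_\sigma$. This is classical for smooth $M$, and follows for $M\in H^1_r$ by freezing coefficients and using \eqref{eq:mult}.

For a solution of \eqref{eq:res} with $|\lambda|\ge1$ we abbreviate
$$
h=|\lambda|^{-1/2},\qquad Z=|\lambda|\|v\|_s+\|v\|_{2,s}+\|\varpi\|_{1,s}.
$$
Then $\|v\|_s\le h^2Z$ and, by interpolation, $\|v\|_{1,s}\le ChZ$.

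\begin{lemma}\label{lem:osc}
Let $h\le R\le1$. Let $\Omega_j\subset\Omega$ be finitely many open sets of bounded overlap on which Poincar\'e's inequality holds in $L_s$ with constant $CR$. Let $\varpi_j$ be the mean of $\varpi$ over $\Omega_j$. Then
$$
\frac1R\Bigl(\sum_j\|\varpi-\varpi_j\|^s_{L_s(\Omega_j)}\Bigr)^{1/s}\le C\Bigl(\|g\|_s+\bigl((h/R)^{1-1/s}+h^\alpha\bigr)Z\Bigr).
$$
\end{lemma}

\begin{proof}
We argue by duality. Let $\ell=\sum_j\ell_j$, where $\ell_j\in L_{s'}(\Omega_j)$ has mean zero and $\sum_j\|\ell_j\|_{s'}^{s'}\le1$. Then $\|\ell\|_{s'}\le C$, and $|\int\ell\psi|\le CR\|\nabla\psi\|_s$ by Poincar\'e's inequality. So the solution of \eqref{eq:con} satisfies
$$
\|\nabla\varphi\|_{s'}\le CR,\qquad\|\varphi\|_{2,s'}\le C,\qquad\|\nabla\varphi\|_{L_{s'}(\partial\Omega)}\le CR^{1/s}.
$$
Since $\int v\cdot\nabla\varphi=0$, the parameter $\lambda$ drops out when we test \eqref{eq:res} with $\nabla\varphi$:
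$$
\int_\Omega\ell\varpi\,dx=\int_\Omega M\nabla\varpi\cdot\nabla\varphi\,dx=\int_\Omega(g+a^{kl}\partial_k\partial_lv)\cdot\nabla\varphi\,dx .
$$
We integrate by parts once and use \eqref{eq:mult}. The right-hand side is then at most
\begin{align*}
&C\Bigl(R\|g\|_s+\|\nabla v\|_s+R\,\||\nabla a||\nabla v|\|_s+R^{1/s}\|\nabla v\|_{L_s(\partial\Omega)}\Bigr)\\
&\qquad\le C\bigl(R\|g\|_s+(h+Rh^\alpha+R^{1/s}h^{1-1/s})Z\bigr).
\end{align*}
Take the supremum over $\ell$ and divide by $R$.
\end{proof}

\begin{theorem}\label{thm:res}
Let $s\in\{2,r\}$. There are $\lambda_0,C>0$ such that for $\Ret\lambda\ge\lambda_0$ and $g\in L_s$ problem \eqref{eq:res} has a unique solution, and $Z\le C\|g\|_s$.
\end{theorem}

\begin{proof}
We first prove the estimate. Let $R=Kh$, where $K\ge1$ will be fixed below. The constants $C$ do not depend on $K$. We take $\lambda_0$ so large, depending on $K$, that $R$ is small.

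Cover $\overline\Omega$ by balls $B(x_j,R)$ with $x_j\in\overline\Omega$ whose doubles have bounded overlap. The sets $\Omega_j=\Omega\cap B(x_j,2R)$ satisfy the assumptions of Lemma \ref{lem:osc}. Let $\zeta$ be a cut-off function for $B(x_j,R)$ in $B(x_j,2R)$ with $|\nabla^i\zeta|\le CR^{-i}$, and put $V=\zeta v$.

We test \eqref{eq:res} with $\zeta^2W\bar v$. Because $\dv v=0$, the pressure term equals $-2\int(\varpi-\varpi_j)\nabla\zeta\cdot\bar V$. Commuting $\zeta$ with the derivatives, we find
$$
\Bigl|\lambda\int_\Omega WV\cdot\bar V\,dx+\int_\Omega b^{kl}\partial_lV\cdot\partial_k\bar V\,dx\Bigr|\le C\|F_j\|_{L_2(\Omega_j)}\|V\|_2,
$$
where
$$
F_j=|g|+\frac{|\varpi-\varpi_j|}R+\frac{|\nabla v|}R+\frac{|v|}{R^2}+|\nabla b|\Bigl(|\nabla v|+\frac{|v|}R\Bigr).
$$
G\aa rding's inequality holds by \eqref{eq:LH}. So for large $\lambda_0$ the real part controls $\|\nabla V\|_2^2$, and the modulus then controls $|\lambda|\|V\|_2^2$. Hence
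$$
\|V\|_2+h\|\nabla V\|_2\le Ch^2\|F_j\|_{L_2(\Omega_j)} .
$$
Put $\beta=n(\frac12-\frac1s)\in[0,1)$. The Gagliardo--Nirenberg and H\"older inequalities give
$$
|\lambda|\|V\|_s\le Ch^{-\beta}\|F_j\|_{L_2(\Omega_j)}\le CK^\beta\|F_j\|_{L_s(\Omega_j)} .
$$
We sum the $s$-th powers over $j$. Lemma \ref{lem:osc} and \eqref{eq:mult} yield
$$
|\lambda|\|v\|_s\le CK^\beta\bigl(\|g\|_s+(K^{1/s-1}+h^\alpha)Z\bigr).
$$
Lemma \ref{lem:osc} for the single set $\Omega$ and $R=1$ gives $\|\varpi\|_s\le C(\|g\|_s+(h^{1-1/s}+h^\alpha)Z)$. Inserting both bounds in \eqref{eq:adn}, we arrive at
$$
Z\le CK^\beta\|g\|_s+C\bigl(K^{\beta+1/s-1}+K^\beta h^\alpha+h^{1-1/s}\bigr)Z .
$$
Now $\beta+1/s<1$. For $n=3$ this is the condition $s<4$, and for $n=2$ it always holds. Choosing first $K$ and then $\lambda_0$ large, we absorb the last term.

For existence, replace $W$ and $b^{kl}$ by $(1-\tau)\mathrm{Id}+\tau W$ and $(1-\tau)\delta^{kl}\mathrm{Id}+\tau b^{kl}$ with $\tau\in[0,1]$. Our assumptions, and so the estimate, hold uniformly in $\tau$. For $\tau=0$ we have the classical Stokes resolvent problem, which is solvable, see \cite[Chapter IV]{Gal11}. The method of continuity completes the proof.
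\end{proof}

\section{Functional analytic properties of the granular Stokes operator}

The full linearization contains $\dv(M\varpi)=M\nabla\varpi+\varpi\dv M$. The last term has no sign, but it causes no loss of uniqueness. The truncation argument below is familiar from noncoercive elliptic problems, cf.\ \cite{DV09}.

\begin{lemma}\label{lem:Pi}
Let $M\in H^m_r$, $m\ge1$, be symmetric and positive definite on $\overline\Omega$, and let $s\in\{2,r\}$. For each $F\in L_s$ there is a unique $\varpi=\Pi F\in H^1_s$ of mean zero with $F-\dv(M\varpi)\in X_0^s$. The operator $\Pi$ is bounded from $L_s$ to $H^1_s$ and from $H^{m-1}_r$ to $H^m_r$.
\end{lemma}

\begin{proof}
The condition reads $\int(M\nabla\varpi+\varpi\dv M-F)\cdot\nabla\psi=0$ for all $\psi\in H^1_{s'}$. This is a compact perturbation of \eqref{eq:con}. By the Fredholm alternative it suffices to prove uniqueness.

Let $F=0$ and let $\varpi$ be real. Test with $\psi_\eps=\min\{\varpi^+/\eps,1\}$. Its gradient is supported in $E_\eps=\{0<\varpi<\eps\}$, and we obtain
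$$
\|\nabla\psi_\eps\|_2\le C\|\dv M\|_{L_2(E_\eps)}\to0\qquad\text{as }\eps\to0 .
$$
So the indicator function of $\{\varpi>0\}$ is constant. As $\varpi$ has mean zero, $\varpi=0$. The last assertion follows inductively from the regularity theory for \eqref{eq:con}.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $k\ge2$ and let $(u_0,p_0)\in H^k_r\times H^{k-1}_r$ be a state. The states near $(u_0,p_0)$ in this space form the graph of a smooth map $\cP$, defined near $u_0$ in $u_0+(X_1^r\cap H^k_r)$. At each of these states, $\cP'(u)v=-\Pi\cL v$.
\end{lemma}

\begin{proof}
Let $Q$ be the Helmholtz projection onto gradients. Then \eqref{eq:press} says $QG(u,p)=0$. The derivative with respect to $p$ is $\varpi\mapsto-Q\dv(M\varpi)$. By Lemma \ref{lem:Pi} it is an isomorphism from the mean-free functions in $H^{k-1}_r$ onto $QH^{k-2}_r$. Apply the implicit function theorem.
\end{proof}

The \emph{granular Stokes operator} of a state is
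$$
\bA_s\colon X_1^s\to X_0^s,\qquad\bA_sv=\cL v-\dv(M\,\Pi\cL v).
$$

\begin{proposition}\label{prop:fa}
Consider a parabolic state and let $s\in\{2,r\}$. Then
\begin{enumerate}
\item[a)] $-\bA_s$, with domain $X_1^s$, generates an analytic semigroup on $X_0^s$,
\item[b)] $\bA_s$ has compact resolvent,
\item[c)] there is $C>0$ with the following property. Let $T\le1$, $v\in H^1_2(0,T;X_0^2)\cap L_2(0,T;X_1^2)$ with $v(0)=0$, and let $\varpi\in L_2(0,T;H^1_2)$ have mean zero. Then $g=\partial_tv+\cL v+\dv(M\varpi)$ satisfies
$$
\int_0^T\bigl(\|v\|_{2,2}^2+\|\varpi\|_{1,2}^2\bigr)\,dt\le C\int_0^T\|g\|_2^2\,dt .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:con} there is a bounded projection $P_M$ of $L_s$ onto $X_0^s$ with kernel $M\nabla H^1_s$. Theorem \ref{thm:res} shows that $-P_M\cA$, with the dense domain $X_1^s$, generates an analytic semigroup. Since $\bA_s=P_M\bA_s$, we have
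$$
\bA_sv-P_M\cA v=P_M\bigl((\cL-\cA)v-(\Pi\cL v)\dv M\bigr).
$$
By \eqref{eq:mult} this operator is compact from $X_1^s$ to $X_0^s$. As $X_1^s$ is reflexive, it has relative bound zero, and a) follows. Assertion b) follows from Rellich's theorem.

In c) we have $\varpi=\Pi(g-\cL v)$, and hence $\partial_tv+\bA_2v=g-\dv(M\Pi g)$. Generators of analytic semigroups on Hilbert spaces have maximal $L_2$-regularity \cite{dS64}, which gives the estimate.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

After elimination of the pressure the problem is fully nonlinear rather than quasilinear. We use the following result from \cite[Chapters 8 and 9]{Lun95}, see in particular Theorems 8.1.1 and 9.1.2 there.

\begin{proposition}\label{prop:lun}
Let $X_1\hookrightarrow X_0$ be densely embedded Banach spaces, $O\subset X_1$ an open neighborhood of $0$, and $F\in C^2(O;X_0)$. Assume that for each $v\in O$ the operator $F'(v)$ with domain $X_1$ generates an analytic semigroup on $X_0$.

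a) There are $T,\rho>0$ such that for $\|v_0\|_{X_1}\le\rho$ the problem $v'=F(v)$, $v(0)=v_0$ has a solution $v\in C([0,T];O)\cap C^1([0,T];X_0)$. This solution depends Lipschitz continuously on $v_0\in X_1$ in the norm of $C([0,T];X_1)$.

b) Suppose also that $F(0)=0$ and that the spectral bound of $F'(0)$ is less than $-\omega<0$. Then for small $v_0\in X_1$ the solution is global and $\|v(t)\|_{X_1}\le Ce^{-\omega t}\|v_0\|_{X_1}$.
\end{proposition}

\emph{Existence.} Let $\cP$ be given by Lemma \ref{lem:graph} with $k=2$, and set
\begin{equation}\label{eq:F}
F(v)=G\bigl(u_0+v,\cP(u_0+v)\bigr).
\end{equation}
This is a smooth map from a neighborhood $O$ of $0$ in $X_1^r$ into $X_0^r$. The conditions \eqref{eq:par} are open, so we may assume that all states arising from $O$ are parabolic. By Lemma \ref{lem:graph}, $F'(v)=-\bA_r$, where $\bA_r$ belongs to the state $(u_0+v,\cP(u_0+v))$. Propositions \ref{prop:fa} and \ref{prop:lun} provide solutions of $v'=F(v)$. Then $u=u_0+v$ and $p=\cP(u)$ form a strong solution of \eqref{eq:sys}, and the Lipschitz estimate holds.

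\emph{Uniqueness.} Let $(u,p)$ and $(\tilde u,\tilde p)$ be strong solutions starting from the same parabolic state $(u_1,p_1)$. Put $v=u-\tilde u$, $\varpi=p-\tilde p$, $z=(p,Du)$, $\tilde z=(\tilde p,D\tilde u)$ and $z_1=(p_1,Du_1)$. With $\cL$ and $M$ taken at $(u_1,p_1)$, we have for small times
$$
\partial_tv+\cL v+\dv(M\varpi)=\dv\bigl(B(\varpi,Dv)\bigr)-(u-u_1)\cdot\nabla v-v\cdot\nabla(\tilde u-u_1),
$$
where
$$
B=\int_0^1\bigl(S'(\tau z+(1-\tau)\tilde z)-S'(z_1)\bigr)\,d\tau .
$$
As $t\to0$, we have $B(t)\to0$ in $H^1_r$ and $u(t),\tilde u(t)\to u_1$ in $H^2_r$. By \eqref{eq:mult}, the $L_2$-norm of the right-hand side is at most $o(1)(\|v\|_{2,2}+\|\varpi\|_{1,2})$. Proposition \ref{prop:fa}c) shows that $v$ and $\varpi$ vanish on a short interval. The argument can be restarted at every time at which the solutions agree and are parabolic. This proves a).

\emph{Maximal interval.} By uniqueness the local solutions fit together to a maximal parabolic solution. Suppose that $t_+<\infty$ and that $(u,p)(t_m)$ converges to a parabolic state. Part a), applied at the limit, gives solutions starting from $(u,p)(t_m)$ whose existence time does not depend on $m$, for $m$ large. They extend the solution beyond $t_+$, which is a contradiction. \qed

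\section{Proof of Theorem \ref{thm:global}}

Define $F$ by \eqref{eq:F} with the Couette flow as base state, so that $F(0)=0$. By Propositions \ref{prop:fa} and \ref{prop:lun} and the smoothness of $\cP$, the following lemma proves the theorem.

\begin{lemma}
If \eqref{eq:Re} holds, there is $\omega_0>0$ such that every eigenvalue $\lambda$ of $-\bA_r$ satisfies $\Ret\lambda\le-\omega_0$.
\end{lemma}

\begin{proof}
Here $A=e_1\otimes e_n+e_n\otimes e_1$ and $\eta/2=\mu\bar p/\Gamma$, and $M$ is constant. An eigenfunction $v\in X_1^r$ satisfies
$$
\lambda v+\cA v+\Gamma x_n\partial_1v+\Gamma v_ne_1+M\nabla\varpi=0 .
$$
Write $|v|_W^2=Wv\cdot\bar v$. We test with $W\bar v$ and take real parts. The pressure term and the transport term vanish.

Extend $v$ by zero to $\mathbb T^{n-1}\times\R$. Plancherel's theorem, Proposition \ref{prop:ell} and Poincar\'e's inequality in $x_n$ give
$$
\Ret\int_\Omega\cA v\cdot W\bar v\,dx\ge\frac{\mu\bar p}\Gamma(1-\Theta)\frac{\pi^2}{L^2}\int_\Omega|v|_W^2\,dx .
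$$
Moreover, $|v_n|=|Me_n\cdot Wv|\le|Me_n|_W|v|_W=|v|_W$ and $|e_1|_W^2=(1-q^2)^{-1}$. Therefore
$$
\Ret\lambda\le\frac\Gamma{\sqrt{1-q^2}}-\frac{\pi^2\mu\bar p(1-\Theta)}{\Gamma L^2},
$$
and the right-hand side is negative by \eqref{eq:Re}.
\end{proof}

\section{Proof of Theorem \ref{thm:ill}}

If $\Theta>1$, the equation is backward parabolic in a cone of frequencies. We show that the existence of a solution forces extra regularity of the initial velocity in this cone. For first order systems this strategy is used in \cite{Met05,LMX10}.

Assume $x_0=0$, and put $j=k-2$ and $D_0=Du_0(0)$. For $p$ near $p_0(0)$ we consider the quantities of Lemma \ref{lem:wave} at $(p,D_0)$. Note that $c(\xi)$ does not depend on $p$. By that lemma there are a unit vector $e$, a function $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $\chi(e)=1$, an open interval $J\ni p_0(0)$ and $c_2>0$ such that
\begin{equation}\label{eq:bad}
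\Lambda(\xi)\ge2c_2\qquad\text{for all }\xi\in\operatorname{supp}\chi\text{ and }p\in J .
\end{equation}
In particular $c(e)\ne0$. For $N\ge1$ and compactly supported $w$ define
$$
T_N(w)=\int_{\R^n}\chi(\xi/N)\,c(\xi)\cdot\widehat{\partial_e^jw}(\xi)\,d\xi=N^{n+j}\int_{\R^n}\Psi(Nx)\cdot w(x)\,dx .
$$
Here $\Psi$ is a nonzero Schwartz field, and $\dv\Psi=0$ because $c(\xi)\cdot\xi=0$. If $w$ vanishes near $0$, then $T_N(w)$ decays faster than any power of $N$.

\begin{lemma}\label{lem:gain}
Let $B$ be a ball centered at $0$, and let $(u,p)\in C([0,T];H^k_r(B)\times H^{k-1}_r(B))$ solve the first two equations of \eqref{eq:sys}. Assume that $Du=D_0$ and $p\in J$ at $(t,x)=(0,0)$. If $U_0\in L_r(\R^n)$ has compact support and equals $u(0)$ near $0$, then
$$
|T_N(U_0)|\le CN^{-1-2\alpha}\qquad\text{for all }N\ge1 .
$$
\end{lemma}

\begin{proof}
We shrink $T$ and $B$ so that $z=(p,Du)$ stays close to its value at $(0,0)$ and $p$ stays in $J$. The equation gives $u\in C^1([0,T];H^j_r(B))$.

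Let $\zeta\in C_c^\infty(B)$ be a radial cut-off function equal to one near $0$. Correcting $\zeta u$ by Bogovski\u\i's operator on an annulus \cite[Section III.3]{Gal11}, we obtain a solenoidal field $U$ with compact support in $B$. It has the regularity of $u$ and equals $u$ near $0$. We may assume $U_0=U(0)$.

We freeze the coefficients at $z_*(t)=(p(t,0),D_0)$. By interpolation,
$$
\|\nabla u(t)-\nabla u(0)\|_\infty\le C\|u(t)-u(0)\|_r^{\alpha/2}\le Ct^{\alpha/2}.
$$
Together with $H^1_r\hookrightarrow C^\alpha$ this gives $|z(t,x)-z_*(t)|\le C(|x|^2+t)^{\alpha/2}$. We claim that
\begin{equation}\label{eq:rem}
\partial_e^jS(z)=S'(z_*)\partial_e^jz+R_0+R_1,\qquad|R_0|\le C(|x|^2+t)^\alpha,\quad|\nabla R_1|\le C .
\end{equation}
For $j=0$ take $R_0=S(z)-S(z_*)-S'(z_*)(z-z_*)$. Then $R_1$ is constant in $x$. For $j\ge1$ take
$$
R_0=\bigl(S'(z)-S'(z_*)\bigr)\bigl(\partial_e^jz-\partial_e^jz(t,0)\bigr).
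$$
Then $R_1$ is the sum of $(S'(z)-S'(z_*))\partial_e^jz(t,0)$ and of terms containing at most $j-1$ derivatives of $z$. Since $z$ is bounded in $C^{j,\alpha}$, the claim follows.

Also $\partial_e^j(f-u\cdot\nabla u)$ is bounded. Let $a(t,\xi)$, $M(t)$, $\phi(t,\xi)$ and $\Lambda(t,\xi)$ be taken at $z_*(t)$. Then $V=\partial_e^jU$ and $P=\partial_e^j(\zeta p)$ satisfy
$$
\partial_t\hat V+a(t,\xi)\hat V+iM(t)\xi\hat P=\hat E,\qquad\xi\cdot\hat V=0,\qquad E=\dv(\zeta R_0)+E_1 .
$$
Here $E_1\in L_\infty(0,T;L_r)$ is supported in $B$ and is bounded near $x=0$, uniformly in $t$.

We multiply by $\phi(t,\xi)$. By Lemma \ref{lem:wave}, the function $y=c(\xi)\cdot\hat V$ solves $\partial_ty=\Lambda y+\phi\cdot\hat E$. No time derivative of $\phi$ occurs, because $\phi\cdot\partial_t\hat V=c\cdot\partial_t\hat V$. With $\Sigma(t,\xi)=\exp(-\int_0^t\Lambda(\tau,\xi)\,d\tau)$ we obtain
\begin{equation}\label{eq:duh}
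y(0,\xi)=\Sigma(T,\xi)\,y(T,\xi)-\int_0^T\Sigma(t,\xi)\,\phi(t,\xi)\cdot\hat E(t,\xi)\,dt .
\end{equation}
Now multiply by $\chi(\xi/N)$ and integrate in $\xi$. The left-hand side becomes $T_N(U_0)$. By \eqref{eq:bad}, the first term on the right contributes $O(N^ne^{-2c_2N^2T})$.

The functions $\Lambda$ and $\phi$ are smooth and homogeneous in $\xi$, of degrees $2$ and $0$. So by \eqref{eq:bad} the $\xi$-derivatives of order $i$ of $\chi(\xi/N)\Sigma\phi$ are bounded by $C_iN^{-i}e^{-c_2N^2t}$. Its Fourier transform $\mathcal K$ therefore satisfies, for every $m$,
$$
|\mathcal K(t,x)|+N^{-1}|\nabla\mathcal K(t,x)|\le C_mN^ne^{-c_2N^2t}(1+N|x|)^{-m}.
$$
Integrating by parts in the term with $R_0$ and using \eqref{eq:rem}, we bound the contribution of the second term in \eqref{eq:duh} by
$$
C\int_0^Te^{-c_2N^2t}\bigl(N(N^{-2}+t)^\alpha+1\bigr)\,dt\le C\bigl(N^{-1-2\alpha}+N^{-2}\bigr).
$$
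Since $\alpha<1/2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:w}
Let $B_0\Subset\Omega$ be a ball centered at $0$. There is a solenoidal $w\in H^k_r(\R^n)$, supported in $\overline{B_0}$, with $\nabla w(0)=0$ and $\sup_{N\ge1}N^{1+2\alpha}|T_N(w)|=\infty$.
\end{lemma}

\begin{proof}
There is a real solenoidal $w_1\in C_c^\infty(\R^n\setminus\{0\})$ with $T_1(w_1)\ne0$. Otherwise $\Psi$ would be curl-free as well as solenoidal, and hence zero.

Let $\mathcal Z$ be the closed subspace of $H^k_r(\R^n)$ consisting of the solenoidal fields $w$ supported in $\overline{B_0}$ with $\nabla w(0)=0$. For large $N$ the fields $w_N=N^{n/r-k}w_1(N\,\cdot)$ form a bounded family in $\mathcal Z$, and
$$
T_N(w_N)=N^{-1-\alpha}\,T_1(w_1).
$$
So the functionals $N^{1+2\alpha}T_N$ are unbounded in $\mathcal Z'$. The uniform boundedness principle provides $w$.
\end{proof}

Let $w$ be as in Lemma \ref{lem:w}. For small $\eps$, Lemma \ref{lem:graph} shows that $(u_0+\eps w,\cP(u_0+\eps w))$ is a state in $H^k_r\times H^{k-1}_r$. At the origin its strain rate is $D_0$ and its pressure lies in $J$.

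Suppose that local solutions exist for two different small values $\eps_1$ and $\eps_2$. We apply Lemma \ref{lem:gain} to both and subtract. This gives $|\eps_1-\eps_2||T_N(w)|\le CN^{-1-2\alpha}$, contrary to the choice of $w$. Hence at most one small value of $\eps$ admits a local solution, and Theorem \ref{thm:ill} follows. \qed

\end{document}
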